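# Survival of an oscillating bright soliton in combined harmonic and random potentials, to all orders in the disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a bright soliton of the one-dimensional nonlinear Schrödinger equation (NLSE) that oscillates in a harmonic trap with weak disorder of strength $V_d$. Second-order radiation theory suggests a lifetime of order $V_d^{-2}$. We prove that the lifetime exceeds every power of $1/V_d$. This holds for any oscillation amplitude and correlation length, provided that the chemical potential avoids a countable set which does not depend on the disorder. The probability of failure is exponentially small in a power of $1/V_d$. If the initial profile is slightly adapted to the disorder, the oscillations also remain undamped over these times. At certain resonant chemical potentials our bound on the radiation fails, so an exceptional set is needed.

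## I. Introduction

A soliton moving through a disordered medium emits radiation. In an unbounded medium the radiation escapes, and perturbation theory predicts that disorder of strength $V_d$ changes the soliton appreciably over distances of order $V_d^{-2}$ [1,2]. In trapped Bose-Einstein condensates, damping of dipole oscillations by disorder has been observed [3] and analyzed [4,5], the rate found in Ref. [5] being again of second order. Chen, Kevrekidis and Malomed [6] simulated the corresponding problem for a bright soliton. They counted how many of ten realizations leave the soliton intact after ten periods, and attributed its destruction to radiation.

In units where the trap frequency equals one, their model is

$$iu_t=Hu-|u|^2u+V(x)u,\qquad H=-\tfrac12\partial_x^2+\tfrac12x^2. \tag{1}$$

The disorder is $V=V_df(x)$, where $f$ has an exponential one-point distribution and covariance $\exp[-2(x_1-x_2)^2/V_z^2]$, with correlation length $V_z$. These statistics are realized by the speckle field $f=|\xi|^2$, where $\xi$ is a stationary circular Gaussian field with covariance $\exp[-(x_1-x_2)^2/V_z^2]$.

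The rigorous results known to us do not cover this setting. For confining potentials varying slowly on a scale $1/\epsilon$, solitons are controlled for times $\epsilon^{-1}$, or $\epsilon^{-3/2}$ for small oscillations [7]. Slowly varying random potentials are treated in Ref. [8]. Normal forms for the trapped NLSE reach all polynomial times, but for small solutions [9,10]. The closest result is that of Bambusi and Maspero [11]. In three dimensions, under spectral hypotheses, they show that the mechanical energy of a soliton in a Schwartz potential of size $\epsilon$ is frozen for all times $\epsilon^{-r}$, provided that this energy is itself $O(\epsilon)$.

The aim of this work is to reach all polynomial times for Eq. (1) with an arbitrary oscillation energy, which may be far more than is needed to break up the soliton. The potential need not be smooth or decaying, and all required spectral properties are proved. The mechanism is that the trap returns the radiation to the soliton, as seen numerically for dark solitons in Ref. [12]. We show that the total number of excitations is then conserved to all orders. The idea of freezing the total action of a group of modes comes from Ref. [13]. Its construction as a loop integral follows Kruskal [14] and the version for maps in Ref. [15].

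Section II collects auxiliary facts about the excitations. The survival theorems are stated and proved in Section III, and Section IV contains the conclusions.

## II. Excitations of the soliton in the harmonic trap

In this Section $V=0$. We write $\|\cdot\|$ for the $L^2$ norm, $\Sigma=\{u\in H^1:xu\in L^2\}$ for the energy space, and $\sigma(u_1,u_2)=\operatorname{Im}\int\bar u_1u_2\,dx$ for the symplectic form. The sign $\asymp$ denotes two-sided bounds with positive constants.

The soliton at rest is $e^{-i\mu t}Q(x)$, where

$$HQ-Q^3=\mu Q,\qquad \mu<\tfrac12,\qquad N=\|Q\|^2. \tag{2}$$

For $z=q+ip$, let $(T_zu)(x)=e^{ip(x-q/2)}u(x-q)$ and $S_z=T_zQ$. If $u(t)$ solves Eq. (1), so does $T_{e^{-it}z}u(t)$, by the harmonic-potential theorem [16]. Thus $e^{-i\mu t}S_{e^{-it}z}$ is a soliton oscillating with amplitude $|z|$.

**Lemma 1.** *Equation (2) has exactly one even positive solution in $\Sigma$. With $\phi=-Q'/Q$, the function $W=\phi'-Q^2$ obeys $0<W\le1$.*

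*Proof.* Since $\Sigma$ embeds compactly in $L^4$, a solution is obtained by minimizing $\langle u,(H-\mu)u\rangle$ over even functions with fixed $L^4$ norm and rescaling. By standard regularity, any solution in $\Sigma$ is a Schwartz function. Equation (2) gives

$$\phi^2-\phi'+2Q^2=x^2-2\mu,\qquad W=\phi^2+Q^2+2\mu-x^2,\qquad (Q^2W)'=-2xQ^2. \tag{3}$$

Hence $Q^2W=2\int_{|x|}^\infty yQ^2dy>0$. It follows that $\phi'>0$, so $Q$ decreases for $x>0$.

The function $e^{-x^2/2}(Q'+xQ)$ vanishes at $0$ and $\infty$. Its derivative, $e^{-x^2/2}Q(1-2\mu-2Q^2)$, can change sign only from negative to positive. Therefore $\phi\ge x$ for $x\ge0$, and $Q^2W\le2\int_x^\infty\phi Q^2dy=Q^2$.

For uniqueness we use the comparison method of Ref. [17]. Suppose that $Q_1(0)<Q_2(0)$, and put $X=Q_2^2(W_1-W_2)$. By Eq. (3), $X(0)<0$ and $X'=2(\phi_1-\phi_2)Q_2^2W_1$. Wherever $\phi_1=\phi_2$, we also have $(\phi_2-\phi_1)'=-2X/Q_2^2$. So $\phi_2-\phi_1$ is positive for small $x>0$. While it stays positive $X$ decreases, and therefore it cannot return to zero. Thus $X\le X(0)<0$ for all $x>0$, which contradicts $|X|\le Q_2^2\to0$. ∎

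Linearizing with $u=e^{-i\mu t}(Q+a+ib)$ gives

$$a_t=L_-b,\quad b_t=-L_+a,\qquad L_-=H-\mu-Q^2,\quad L_+=L_--2Q^2. \tag{4}$$

Here $L_-Q=0$, $L_-(xQ)=-Q'$ and $L_+Q'=-xQ$. Let $Y\subset L^2$ be the $\sigma$-orthogonal complement of the real span of $Q,iQ,Q',ixQ$. By these identities, Eq. (4) defines a flow on $Y$ once the phase direction $iQ$ is factored out. Put $\omega_\infty=\frac12-\mu$.

**Lemma 2.** *There is a real-linear symplectic isomorphism $w\mapsto(\psi_k)_{k\ge0}$ of $Y$ onto $\ell^2$ that turns this flow into $\dot\psi_k=-i\omega_k\psi_k$. Moreover:*

*(a) $\|w\|^2\asymp\sum|\psi_k|^2$ and $\|w\|_\Sigma^2\asymp\sum\omega_k|\psi_k|^2$;*

*(b) $\omega_k>1$ and $0\le\omega_k-k-\omega_\infty\le2$;*

*(c) each $\omega_k$ is real-analytic on $\mu<\frac12$;*

*(d) $e^{-2\pi i\omega_k}\to e^{-2\pi i\omega_\infty}$ as $k\to\infty$, locally uniformly in $\mu$.*

*Proof of (b).* We use a factorization of the kind employed without a trap in Refs. [18,19]. Let $D=\partial_x+\phi$ and $M=H-\mu+W>0$. Then $D^*D=2L_-$ and $DD^*=D^*D+2\phi'=2M$. For any smooth function $\eta$,

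$$D\eta D^*=D^*\eta D+2(\eta\phi)',\qquad \eta D^*D+D^*D\eta=2D^*\eta D+2\phi\eta'-\eta''.$$

Inserting these rules in $DL_+D^*=\frac12(D^*D+2\phi')^2-2DQ^2D^*$ and using Eq. (3), we obtain

$$DL_+D^*=D^*(M+2W)D+(\phi^2-\phi'+2Q^2)''=D^*(M+2W)D+2. \tag{5}$$

Since $\phi'$ is bounded, this identity extends from test functions to quadratic forms on the domain of $H$.

In the polar decomposition $D=\sqrt2\,\Theta L_-^{1/2}$, the map $\Theta:Q^\perp\to L^2$ is unitary and reverses parity, and $\Theta L_-\Theta^*=M$. Define $K=L_-^{1/2}L_+L_-^{1/2}$ on $Q^\perp$ by its quadratic form. Equation (5) says that

$$\Theta K\Theta^*=1+\tfrac12D^*(M+2W)D. \tag{6}$$

This operator has eigenvalue 1 on $Q$, which corresponds to the eigenvector $L_-^{1/2}(xQ)$ of $K$. On $Q^\perp$, a second conjugation by $\Theta$ turns it into $1+M^{1/2}(M+2W)M^{1/2}$, which lies between $1+M^2$ and $(1+M)^2$.

Denote the eigenvalues of the last operator by $\omega_k^2$. They are ordered within each parity class, with even $k$ for even functions and odd $k$ for odd ones. The min-max principle and $H-\mu\le M\le H-\mu+1$ give (b).

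*Construction of $\psi$ and proof of (a).* Since $K\ge1$, the form of $L_+$ is positive on $Q^\perp$. Its spectrum there is discrete and $L_--L_+$ is bounded, so $cL_-\le L_+\le L_-$ on $Q^\perp$ for some $c>0$. Hence $cL_-^2\le K\le L_-^2$. Operator monotonicity of the square root yields $\sqrt c\,L_-\le K^{1/2}\le L_-$. Therefore $G=K^{1/4}L_-^{-1/2}$ is bounded and boundedly invertible on $Q^\perp$.

The map $\psi=Ga+i(G^*)^{-1}b$ preserves $\sigma$, and direct substitution gives

$$\dot\psi=-iK^{1/2}\psi,\qquad \|K^{1/4}\psi\|^2=\langle a,L_+a\rangle+\langle b,L_-b\rangle .$$

It sends the real span of $Q'$ and $ixQ$ to the complex line through $L_-^{1/2}(xQ)$, and hence sends $Y$ to the orthogonal complement of that line. Expansion in the remaining eigenvectors of $K$ defines $\psi_k$ and proves (a).

*Proof of (c).* First we show that each $\omega_k$ is simple within its parity class, by a positivity argument as in Ref. [20]. For a function $Qy$, the eigenvalue equation of the operator (6) reads

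$$\tfrac12(Q^2y'')''-(\tau y')'=2(\omega^2-1)Q^2y,\qquad \tau=Q^2(Q^2+3W)>0.$$

For $\omega>1$, the variables $y$, $y'$, $y_2=\frac12Q^2y''$ and $y_3=y_2'-\tau y'$ satisfy a first-order linear system with nonnegative coefficients. The data $(0,0,1,0)$ and $(0,0,0,1)$ at $x=0$ produce an even and an odd solution, both with $y_2\ge c>0$ for $x\ge1$. For them $D^2(Qy)=2y_2/Q\notin L^2$, so they are not eigenfunctions. Each parity class has a two-dimensional solution space, and simplicity follows.

Next, $L_+$ is positive definite on $Q^\perp$ and $\langle Q,L_+Q\rangle<0$, so $L_+$ is invertible. The implicit function theorem continues $Q$ analytically in $\mu$ among even functions in $\Sigma$. The continued solution remains the ground state of its own operator $L_-$. It is therefore positive and is the solution of Lemma 1.

Thus $\mathcal L(a,b)=(L_-b,L_+a)$ is an analytic family with fixed domain and compact resolvent. Its range lies in $\{a\perp Q\}$, and it annihilates $(0,Q)$. On the quotient of that subspace by $(0,Q)$, the map used above makes it similar to $\left(\begin{smallmatrix}0&K^{1/2}\\K^{1/2}&0\end{smallmatrix}\right)$. Its nonzero eigenvalues are therefore $\pm1$ and $\pm\omega_k$, and they are algebraically simple in each parity class. Such eigenvalues are analytic [21], and within a class they never cross.

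*Proof of (d).* Let $L_+a=\omega b$ and $L_-b=\omega a$, and put $\varphi_\pm=a\pm b$. Then

$$(H-\mu\mp\omega)\varphi_\pm=Q^2(2\varphi_\pm+\varphi_\mp).$$

For large $\omega$, the lower equation gives $\|\varphi_-\|\le C\|\varphi_+\|/\omega$. Normalize $\|\varphi_+\|=1$, so that the upper equation gives $\|(H-\mu-\omega)\varphi_+\|\le C$. Expand $\varphi_+$ in the Hermite functions $e_n$, for which $\|e_n\|_\infty\to0$. By the Cauchy–Schwarz inequality,

$$\|\varphi_+\|_\infty^2\le C\sum_n\frac{\|e_n\|_\infty^2}{1+(n+\omega_\infty-\omega)^2}\to0\qquad(\omega\to\infty).$$

The upper equation now gives $\|(H-\mu-\omega)\varphi_+\|\to0$. Hence the distance from $\omega$ to $\omega_\infty+\mathbb Z$ tends to zero. All constants are locally uniform in $\mu$. ∎

Let $J$ be the operator on $Y$ that multiplies each $\psi_k$ by $i$. It makes $Y$ a complex space, and $\sigma(w,Jw)\asymp\|w\|^2$. The time-$2\pi$ map $A$ of the linearized flow is complex-linear on this space. By (d), its spectrum is the compact countable set

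$$\Lambda=\{e^{-2\pi i\omega_k}:k=0,1,\dots,\infty\}.$$

Let $\mathcal E_s$ be the set of $\mu<\frac12$ for which

$$\omega_{k_1}+\dots+\omega_{k_{n_+}}-\omega_{l_1}-\dots-\omega_{l_{n_-}}\in\mathbb Z \tag{7}$$

for some $n_+\ne n_-$ with $n_++n_-\le s$, and some indices, $\infty$ included. Only processes that change the number of excitations enter this definition. Put $\mathcal E=\bigcup_s\mathcal E_s$.

**Lemma 3.** *The set $\mathcal E$ is countable, and each $\mathcal E_s$ is closed in $(-\infty,\frac12)$.*

*Proof.* For fixed indices, the left-hand side of Eq. (7) is analytic by (c). By (b), it equals $(n_+-n_-)|\mu|+O(1)$ as $\mu\to-\infty$, so it is not constant. It is therefore an integer at only countably many points, and there are countably many choices of indices. By (d), $e^{-2\pi i\omega_k(\mu)}$ is jointly continuous in $\mu$ and $k$, with $k$ in the compact space $\{0,1,\dots,\infty\}$. This gives closedness. ∎

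## III. Survival of the oscillating soliton in the disordered trap

Now let $V$ be any real measurable function with

$$|V(x)|\le\epsilon\ln(e+|x|),\qquad 0<\epsilon\le1. \tag{8}$$

The logarithm accommodates the rare high peaks of a stationary random field. Equation (1) is globally well posed in $\Sigma$ by standard theory [22]. It conserves $\|u\|$ and the energy $E_V(u)=\langle u,(H+V)u\rangle-\frac12\int|u|^4dx$. Since $\int|u|^4dx\le\|u\|^3\|u_x\|$, it follows that

$$\|u(0)\|_\Sigma\le B\quad\Longrightarrow\quad\sup_t\|u(t)\|_\Sigma\le B', \tag{9}$$

with $B'$ depending only on $B$. We measure the damage to the soliton by

$$d(u)=\inf_{\gamma,z}\|u-e^{i\gamma}S_z\|.$$

**Theorem 1 (survival).** *Let $r\ge1$ be an integer, $B>0$ and $\mu\notin\mathcal E_{2r+3}$. There are $C,\epsilon_0>0$, depending only on $r,B,\mu$, with the following property. If $V$ obeys Eq. (8) with $\epsilon\le\epsilon_0$, and if $\|u(0)\|_\Sigma\le B$ and $d(u(0))\le\epsilon$, then*

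$$d(u(t))\le C\epsilon\qquad\text{for }0\le t\le\epsilon^{-r}. \tag{10}$$

This includes the sudden switch-on of the disorder used in Ref. [6]. There, a soliton counts as surviving if it keeps half of the norm within its width at half maximum. By Eq. (10), it keeps the fraction $1-O(\epsilon)$.

**Corollary (survival rate).** *Let $\mu\notin\mathcal E$, $u(0)=S_{z_0}$ and $V=V_df$, with $f$ the speckle field. For any $z_0$, $V_z$, $r$ and $0<\delta<1$, there are $c,C>0$ such that, for small $V_d$,*

$$\Pr\Big\{\sup_{0\le t\le V_d^{-r}}d(u(t))\le CV_d^{1-\delta}\Big\}\ge1-C\exp(-cV_d^{-\delta}).$$

**Theorem 2 (absence of damping).** *Let $\mu\notin\mathcal E_{2r+3}$ and $z_0\in\mathbb C$. There are $C,\epsilon_0>0$ such that, for each $V$ obeying Eq. (8) with $\epsilon\le\epsilon_0$, some $u(0)\in\Sigma$ with $\|u(0)-S_{z_0}\|\le C\epsilon$ yields*

$$\|u(t)-e^{i\gamma(t)}S_{z(t)}\|\le C\epsilon,\qquad\big||z(t)|^2-|z_0|^2\big|\le C\epsilon\qquad(0\le t\le\epsilon^{-r}),$$

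*for suitable $\gamma(t)$ and $z(t)$.*

**Proposition 3 (sharpness).** *Let $V=V_df$, with $f$ the speckle field, and let $u(0)=S_{x_0}$ with real $x_0\ne0$. For every $\mu$ and $k$, with positive probability there is $c>0$ such that, for all $j\ge1$,*

$$\liminf_{V_d\to0}\frac{d(u(2\pi j))}{V_d}\ge c\,\Big|\sum_{l=0}^{j-1}e^{2\pi i\omega_kl}\Big|.$$

Taking $j=1$ shows that the power of $\epsilon$ in the bound (10) is optimal. If $\omega_k$ is an integer, the right-hand side equals $cj$, so Eq. (10) fails for every $C$. By Lemma 2(b,c), this happens for infinitely many $\mu$.

The proofs are given in eight steps. In steps 1–6, we put $m=2r+2$, so that $\mu\notin\mathcal E_{m+1}$.

**1. The period map.** For small $\lambda=(\kappa,v)\in\mathbb R\times L^\infty(\mathbb R;\mathbb R)$, let $\Phi_\lambda$ be $e^{2\pi i\mu}$ times the time-$2\pi$ map of

$$iu_t=(H+v)u-(1+\kappa)|u|^2u.$$

Then $\Phi_0T_z=T_z\Phi_0$ and $\Phi_0S_z=S_z$.

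The map $\Phi_\lambda(u)$ is smooth in $(u,\lambda)$ for $u\in L^2$. Indeed, $e^{-itH}$ obeys the Strichartz estimates on bounded time intervals [22], and on an interval of length $t_0$,

$$\||u|^2u\|_{L^1_tL^2_x}\le t_0^{1/2}\|u\|_{L^4_tL^\infty_x}^2\|u\|_{L^\infty_tL^2_x}.$$

For small $t_0$, the Duhamel equation is thus a contraction on a ball of $C_tL^2_x\cap L^4_tL^\infty_x$, and it is polynomial in all variables. The implicit function theorem gives smoothness, and norm conservation extends it to $t=2\pi$. The linearized equation conserves $\sigma$, so $\Phi_\lambda$ is symplectic.

The map is also smooth on $\Sigma$. For small complex $v$, the group $e^{-it(H+v)}$ is bounded on $L^2$ for $|t|\le2\pi$. It commutes with $H+v$, so it is bounded on the domain of $H$, and by interpolation on $\Sigma$. Being analytic in $v$ on $L^2$ and uniformly bounded on $\Sigma$, it is analytic on $\Sigma$. Since $\Sigma$ is an algebra, the contraction argument applies in $C_t\Sigma$ with this propagator.

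**2. Coordinates near the soliton family.** A ball in $\Sigma$ is compact in $L^2$, while $S_z\to0$ weakly as $|z|\to\infty$. Hence there is $Z$ such that $|z|\le Z$ whenever $e^{i\gamma}S_z$ lies within $L^2$ distance $\sqrt N/2$ of the ball $\|u\|_\Sigma\le2B'$. All constructions below are made, with uniform constants, for $|z|\le Z+1$.

The operators $T_z$ are not norm-continuous in $z$, so we replace them by a smooth family. Let $P_z$ be the projection onto $Y_z=T_zY$ along its $\sigma$-complement. It is smooth in $z$, because $1-P_z$ has finite rank and is built from Schwartz functions. By step 1,

$$\hat A_z=P_z\Phi_0'(S_z)P_z=T_zAP_0T_z^{-1}$$

is smooth in operator norm. Its complexification has spectrum $\Lambda\cup\bar\Lambda\cup\{0\}$. These three compact sets are disjoint because $\mu\notin\mathcal E_2$. Their Riesz projections $\Pi_1,\Pi_2,\Pi_3$ are therefore smooth in $z$, and $J_z:=T_zJT_z^{-1}$ equals $i(\Pi_1-\Pi_2)$ on $Y_z$.

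Solve Kato's transport equation [21], $\dot U=\sum_j\dot\Pi_j\Pi_jU$, along rays from $z=0$. Its generator is real. We obtain a smooth family of isomorphisms $U_z:Y\to Y_z$ with $U_zJ=J_zU_z$. For small $w\in Y$, put

$$\Psi(z,w)=\big(1-\|U_zw\|^2/N\big)^{1/2}S_z+U_zw .$$

The map $(e^{i\gamma},z)\mapsto e^{i\gamma}S_z$ is injective. By the inverse function theorem and compactness, $e^{i\gamma}\Psi(z,w)$ provides smooth coordinates near the soliton family on the sphere $\|u\|^2=N$. In these coordinates $d(u)\asymp\|w\|$.

Define $F_\lambda$ by $\Phi_\lambda\circ\Psi=e^{i\Gamma}\Psi\circ F_\lambda$, with a small smooth real function $\Gamma(z,w,\lambda)$. Let $\rho=\|w\|+\|\lambda\|$. Let $O_j$ denote a smooth map whose Taylor expansion in $(w,\lambda)$ starts at degree $j$ for every $z$. Since $\Phi_0'(S_z)$ maps $Y_z$ into $Y_z\oplus\mathbb R\,iS_z$,

$$F_\lambda(z,w)=(z+\alpha_z\lambda,\ A_zw+\beta_z\lambda)+O_2. \tag{11}$$

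Here $\alpha_z,\beta_z$ are bounded linear maps. The operator $A_z=U_z^{-1}\hat A_zU_z$ is complex-linear on $(Y,J)$, with spectrum $\Lambda$.

**3. Removal of the terms that change the number of excitations.** Let $R_\theta(z,w)=(z,e^{\theta J}w)$. We construct a smooth change of coordinates

$$\chi_\lambda(z,w)=\big(z,\ w+(1-A_z)^{-1}\beta_z\lambda\big)+O_2 \tag{12}$$

such that

$$\tilde F_\lambda:=\chi_\lambda^{-1}\circ F_\lambda\circ\chi_\lambda=\mathcal N_\lambda+O_{m+1},\qquad \mathcal N_\lambda\circ R_\theta=R_\theta\circ\mathcal N_\lambda. \tag{13}$$

The shift displayed in Eq. (12) is defined because $1\notin\Lambda$. It removes $\beta_z\lambda$ from Eq. (11), which settles degree one.

Suppose that all degrees below $j$ are settled, where $2\le j\le m$. Conjugate by $\mathrm{id}+(h_1,h_2)$, with $h_1,h_2$ homogeneous of degree $j$ in $(w,\lambda)$. The current map shifts $z$ by $O_1$ and sends $w$ to $A_zw+O_2$. Hence lower degrees are unchanged, and the two components of degree $j$ change by

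$$h_1(z,w,\lambda)-h_1(z,A_zw,\lambda),\qquad A_z\big[h_2(z,w,\lambda)-A_z^{-1}h_2(z,A_zw,\lambda)\big]. \tag{14}$$

A homogeneous polynomial with values in $\mathbb C$ or $(Y,J)$ is a finite sum of bounded multilinear maps evaluated on the diagonal. Each may be taken complex-linear in $n_+$ copies of $w$, antilinear in $n_-$ copies, and real-linear in the copies of $\lambda$. Under $R_\theta$, such a term acquires the factor $e^{i(n_+-n_-)\theta}$. We must therefore remove the terms with $n_+\ne n_-$ from the first component, and those with $n_+\ne n_-+1$ from the second.

Consider the Banach space of multilinear maps of one such type. Inserting $A_z$ in one slot is a bounded operator on this space, whose resolvent is obtained by inserting a resolvent of $A_z$. Its spectrum thus lies in $\Lambda$ for a linear slot, and in $\bar\Lambda$ for an antilinear one. Left multiplication by $A_z^{-1}$ has spectrum in $\bar\Lambda$.

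These operators commute, and the spectrum of a product of commuting operators lies in the product of their spectra. The two substitution operators in Eq. (14) therefore have spectra in the sets of products

$$\Lambda^{n_+}\bar\Lambda^{n_-}\qquad\text{and}\qquad\Lambda^{n_+}\bar\Lambda^{n_-+1}.$$

For the terms to be removed, these sets do not contain 1, because $\mu\notin\mathcal E_{m+1}$. The operators in Eq. (14) are then boundedly invertible, with inverses smooth in $z$. We can choose $h_1,h_2$ to cancel all unwanted terms of degree $j$, and Eq. (13) follows by induction.

**4. An almost conserved number.** Put $\tilde\Psi=\Psi\circ\chi_\lambda$. For $\zeta=(z,w)$, define

$$I(\zeta)=\frac1{2\pi}\oint\sigma(u,du)\qquad\text{over the loop }u=\tilde\Psi(R_\theta\zeta),\quad0\le\theta\le2\pi.$$

We claim that, for small $\rho$,

$$I(\zeta)\asymp\|w\|^2,\qquad|I(\tilde F_\lambda\zeta)-I(\zeta)|\le C\rho^{m+1}. \tag{15}$$

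Subtracting the constant $\tilde\Psi(z,0)$ from $u$ does not change the integral, and $\partial_w\tilde\Psi=U_z+O(\rho)$. So $I$ is the average over $\theta$ of $\sigma(U_ze^{\theta J}w,J_zU_ze^{\theta J}w)$, up to $O(\rho\|w\|^2)$. The averaged expression is comparable to $\|w\|^2$, which proves the first relation.

Since $\Phi_\lambda$ is symplectic on all of $L^2$, it preserves $\oint\sigma(u,du)$ by Stokes' theorem. The factor $e^{i\Gamma}$ changes this integral by $N\oint d\Gamma=0$. Hence $2\pi I(\zeta)$ also equals the integral over the loop $\tilde\Psi(\tilde F_\lambda R_\theta\zeta)$. By Eq. (13), this loop differs from $\tilde\Psi(R_\theta\tilde F_\lambda\zeta)$ by $O(\rho^{m+1})$, and so do their $\theta$-derivatives. This proves the second relation. The argument does not require $\chi_\lambda$ to be symplectic.

**5. Proof of Theorem 1.** Choose $\kappa$ by $1+\kappa=\|u(0)\|^2/N$. Let $v=V$ for $|x|\le\epsilon^{-2m}$ and $v=0$ elsewhere. Then

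$$|\kappa|\le C\epsilon,\qquad\|\lambda\|\le C\epsilon\ln(1/\epsilon).$$

The states $u_n=(1+\kappa)^{-1/2}e^{2\pi i\mu n}u(2\pi n)$ lie on the sphere $\|u\|^2=N$. The bound on $\|xu\|$ in Eq. (9) gives $\|(V-v)u(t)\|\le C\epsilon^m$. Both the true solution and the solution with the truncated potential are bounded in $\Sigma\subset L^\infty$. Gronwall's inequality over one period therefore gives

$$\|u_{n+1}-\Phi_\lambda u_n\|\le C\epsilon^m. \tag{16}$$

The derivative of $\Phi_\lambda S_z$ at zero in the direction $\lambda$ is obtained from the linearized equation with source $(v-\kappa|S|^2)S$, where $S(t)$ is the unperturbed soliton. By Eq. (8) and the decay of $Q$, this source is $O(\epsilon)$ in $L^2$. Hence $\|\beta_z\lambda\|\le C\epsilon$. Since also $\|\lambda\|^2\le\epsilon$, the map $\chi_\lambda$ and its inverse move points with $\|w\|=O(\epsilon)$ by $O(\epsilon)$.

Write $u_n=e^{i\gamma_n}\tilde\Psi(z_n,w_n)$ and $I_n=I(z_n,w_n)$. Initially $I_0\le C\epsilon^2$. Suppose that $I_n\le I_0+\epsilon^2$. Then $\|w_n\|\le C\epsilon$ and $\rho^{m+1}\le\epsilon^m$. By Eq. (16), $u_{n+1}$ is within $O(\rho+\epsilon^m)$ of the soliton family. By Eq. (9) and the choice of $Z$, it lies in the coordinate domain. Equations (15) and (16) give $|I_{n+1}-I_n|\le C\epsilon^m$.

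For $n\le\epsilon^{-r}$ and small $\epsilon$, we have $Cn\epsilon^m\le C\epsilon^{r+2}<\epsilon^2$. The induction therefore closes, and

$$I_n\le I_0+Cn\epsilon^m\qquad(n\le\epsilon^{-r}). \tag{17}$$

Thus $\|u_n-e^{i\gamma_n}S_{z_n}\|\le C\epsilon$. Within each period, compare $u$ with the unperturbed soliton $S(t)$ that starts from $S_{z_n}$ with the matching phase. Since $\|VS\|\le C\epsilon$, Gronwall's inequality keeps their difference $O(\epsilon)$. This proves Eq. (10). ∎

**6. Proof of Theorem 2.** By step 1, the period map is smooth on $\Sigma$. By Lemma 2(a), $J$ is bounded on $Y\cap\Sigma$, and $A$ has the same spectrum $\Lambda$ there. Hence step 2 holds in the $\Sigma$ norm as well. Step 3 can then be carried out in the spaces of multilinear maps that are bounded both for $L^2$ and for $\Sigma$. So one map $\chi_\lambda$ gives Eq. (13) in both norms.

Take $\kappa=0$, $v$ as in step 5, and $u(0)=\tilde\Psi(z_0,0)$. Step 5 applies with $B=\|S_{z_0}\|_\Sigma+1$ and $I_0=0$. Equation (17) gives $\|w_n\|^2\le Cn\epsilon^m$.

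Because $\mathcal N_\lambda$ commutes with $R_\pi$, we have $\mathcal N_\lambda(z,0)=(g(z),0)$ for some $g$, and the first component of $\mathcal N_\lambda$ is even in $w$. Therefore

$$z_{n+1}=g(z_n)+O(\|w_n\|^2+\epsilon^m).$$

The function $\mathcal H(z)=E_v(\tilde\Psi(z,0))$ is smooth in $(z,\lambda)$. Conservation of $E_v$ under $\Phi_\lambda$, together with Eq. (13) in $\Sigma$, gives $|\mathcal H(g(z))-\mathcal H(z)|\le C\epsilon^m$. Summing over periods, we find

$$|\mathcal H(z_n)-\mathcal H(z_0)|\le Cn^2\epsilon^m\le C\epsilon^2\qquad(n\le\epsilon^{-r}).$$

At $\lambda=0$, $\mathcal H(z)=E_0(Q)+\frac N2|z|^2$. The term linear in $\lambda$ is

$$\int v|S_z|^2dx+2\operatorname{Re}\big\langle HS_z-|S_z|^2S_z,\ U_z(1-A_z)^{-1}\beta_z\lambda\big\rangle=O(\epsilon),$$

and the remainder is $O(\|\lambda\|^2)=O(\epsilon)$. Hence $|z_n|^2=|z_0|^2+O(\epsilon)$. Within the $n$th period, take $z(t)=e^{-it}z_n$, as at the end of step 5. ∎

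**7. Proof of the Corollary.** The Borell–TIS inequality [23], applied to the real and imaginary parts of $\xi$, gives $\Pr\{\sup_{[j,j+1]}|f|>s\}\le Ce^{-cs}$ for every $j$. This is the only property of $f$ that is used. For $cs\ge2$,

$$\Pr\{|f(x)|>s\ln(e+|x|)\text{ for some }x\}\le2C\sum_{j\ge0}(e+j)^{-cs}\le C'e^{-cs}.$$

Take $s=V_d^{-\delta}$. Then apply Theorem 1 with $\epsilon=V_d^{1-\delta}$ and with $r$ replaced by $\lceil r/(1-\delta)\rceil$. ∎

**8. Proof of Proposition 3.** By step 7, $f$ grows at most logarithmically almost surely. On a fixed time interval, the deviation from the unperturbed soliton is $O(V_d)$ in $L^2$ and bounded in $\Sigma$. By interpolation, it tends to zero in $L^\infty$, and its product with $f$ tends to zero in $L^2$. Gronwall's inequality then gives, in $L^2$,

$$u=e^{-i\mu t}T_{e^{-it}x_0}\big[Q+V_d(a+ib)\big]+o(V_d).$$

Here $a,b$ solve Eq. (4) with zero data and with the term $-f(x+x_0\cos t)Q$ added to $b_t$.

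Let $a_k,b_k$ be nonzero real functions with $L_+a_k=\omega_kb_k$ and $L_-b_k=\omega_ka_k$. The quantity $\ell=\langle b_k,a\rangle+i\langle a_k,b\rangle$ obeys

$$\dot\ell=-i\omega_k\ell-i\int f(x+x_0\cos t)Qa_k\,dx.$$

Consequently,

$$|\ell(2\pi j)|=|c_k|\,\Big|\sum_{l=0}^{j-1}e^{2\pi i\omega_kl}\Big|,\qquad c_k=\int_0^{2\pi}\!e^{i\omega_kt}\!\int f(x+x_0\cos t)Qa_k\,dx\,dt.$$

The identities following Eq. (4) give

$$\langle a_k,Q\rangle=0,\qquad\omega_k\langle a_k,xQ\rangle=-\langle b_k,Q'\rangle,\qquad\omega_k\langle b_k,Q'\rangle=-\langle a_k,xQ\rangle.$$

Since $\omega_k>1$, the functional $\ell$ vanishes on the tangent vectors $iQ,Q',ixQ$ of the soliton family. Hence $d(u)\ge cV_d|\ell|+o(V_d)$, with $c$ independent of $j$.

Let $\mathcal S(\nu)>0$ be the Gaussian spectral density of $f$. Then

$$\operatorname{Var}c_k=\int\mathcal S(\nu)\,\Big|\int e^{i\nu x}Qa_k\,dx\Big|^2\,\Big|\int_0^{2\pi}e^{i\omega_kt+i\nu x_0\cos t}dt\Big|^2d\nu.$$

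The time integral is analytic in $\nu$ and not identically zero. It is nonzero at $\nu=0$ if $\omega_k\notin\mathbb Z$, and is a multiple of a Bessel function of $\nu x_0$ otherwise. Since $Qa_k\ne0$, the variance is positive. Thus $c_k\ne0$ with positive probability. ∎

## IV. Conclusions

We have proved that a bright soliton oscillating in a harmonic trap survives weak disorder for longer than any power of $1/V_d$. The result holds for all amplitudes and correlation lengths, and for all but countably many chemical potentials. On the weak-disorder side, it extends the ten-period statistics of Ref. [6] to a bound on the survival probability far beyond the time $V_d^{-2}$. The reason is that the excitation frequencies, taken modulo the trap frequency, accumulate at a single point. Every process that changes the number of excitations is then detuned, by an amount that is uniform at each order.

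The constants are not explicit, so we make no claim about the particular disorder strengths simulated in Ref. [6]. The soliton arrays and the restabilization by strong disorder reported there are not treated. After a sudden switch-on, Theorem 1 controls the shape of the soliton, but it does not exclude a slow transfer of oscillation energy to a very small amount of fast radiation. Theorem 2 excludes this for the adapted initial state. It remains open whether the same holds for every nearby initial state, and how long the soliton lives at the exceptional chemical potentials.
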